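# Nichols algebras of Cartan type and the symmetry of their Hilbert series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch and Schneider proved that a Nichols algebra of finite Cartan type is finite dimensional, and obtained the converse under arithmetic restrictions, later removed by Heckenberger. We give a short proof of both statements, with no restrictions. For each simple reflection, we show that the Hilbert series becomes invariant once one factor is removed. This symmetry determines the series when the Cartan matrix is of finite type. Conversely, it shows that the mean degree of a finite dimensional Nichols algebra of Cartan type satisfies Vinberg's criterion for finite type. No quantum groups, PBW bases or Weyl groupoids are used.

## §1. Introduction

We work over an algebraically closed field $\Bbbk$. The study of a finite dimensional pointed Hopf algebra with abelian coradical leads to a vector space $V$ with a basis $x_1,\dots,x_\theta$ and a braiding
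$$c(x_i\otimes x_j)=b_{ij}\,x_j\otimes x_i,\qquad b_{ij}\in\Bbbk^\times .$$
Its *Nichols algebra* $\mathfrak B=\mathfrak B(V)=\bigoplus_{n\ge0}\mathfrak B(n)$ is the graded braided Hopf algebra with $\mathfrak B(0)=\Bbbk$ and $\mathfrak B(1)=V$ that is generated by $V$ and has no primitive elements outside $V$. The basic problem is to decide from $\mathbf b=(b_{ij})$ whether $\mathfrak B$ is finite dimensional.

Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\mathbb Z^\theta$, and let $\chi$ be the bicharacter of $\mathbb Z^\theta$ with $\chi(\alpha_i,\alpha_j)=b_{ij}$. The algebra and coalgebra $\mathfrak B$ is $\mathbb Z^\theta$-graded by $\deg x_i=\alpha_i$; see [AA, 2.2]. Its *Hilbert series* is
$$H=\sum_\mu(\dim\mathfrak B_\mu)\,t^\mu\in\mathbb Z[[t_1,\dots,t_\theta]].$$
We put $(n)_z=1+z+\dots+z^{n-1}$, so that $(0)_z=0$.

**Definition** [AS]. Suppose that the $b_{ij}$ are roots of unity, and let $N_i$ be the order of $b_{ii}$. The braiding is *of Cartan type* if all $N_i>1$ and there are integers $a_{ij}$ with
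$$b_{ij}b_{ji}=b_{ii}^{\,a_{ij}},\qquad a_{ii}=2,\qquad -N_i<a_{ij}\le 0\quad(i\ne j).\tag{1.1}$$
Then $A=(a_{ij})$ is a generalized Cartan matrix.

When $A$ is of finite type, let $\Phi^+\subset\mathbb Z^\theta$ be its set of positive roots, and let $N_\beta$ be the order of $\chi(\beta,\beta)$. For a connected component $I$ of the Dynkin diagram, let $N_I$ be the least common multiple of the $N_i$, $i\in I$. Let $\mathfrak n_I$ be the positive nilpotent subalgebra of the corresponding simple Lie algebra.

**Theorem 1.1.** *Let $\mathbf b$ be a braiding of Cartan type.*

1. *If $A$ is of finite type, then $H=\prod_{\beta\in\Phi^+}(N_\beta)_{t^\beta}$. In particular $\dim\mathfrak B(V)=\prod_{\beta\in\Phi^+}N_\beta<\infty$.*
2. *If $\mathfrak B(V)$ is finite dimensional, then $A$ is of finite type.*
3. *If $A$ is of finite type and all the $N_i$ are odd, then*
$$\dim\mathfrak B(V)=27^{-g}\prod_I N_I^{\dim\mathfrak n_I},$$
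*where $g$ is the number of components $I$ of type $G_2$ with $3\mid N_I$.*

This contains [AS, Theorem 1.1], where the $b_{ij}$ have odd order and part (2) carries further hypotheses. One correction is needed: the dimension formula printed there lacks the factor $27^{-g}$, and so fails when $g>0$. For example, let $q$ have order $9$, and take $b_{11}=q$ and $b_{12}=b_{21}=b_{22}=q^3$. The type is $G_2$, and the dimension is $9^3\cdot 3^3$ rather than $9^6$.

Let us compare with earlier work. The theorem itself is known; our contribution is the proof. The argument in [AS] twists the braiding and then appeals to results of Lusztig, Müller and Rosso on Frobenius–Lusztig kernels. Heckenberger [H, Theorem 1] gave a simpler proof, valid without the extra hypotheses, and it is the closest to ours. It has four ingredients:

- Kharchenko's PBW theorem [Kh], which provides a set of roots;
- the construction of a reflected Nichols algebra inside a smash product;
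- the resulting Weyl groupoid;
- a case analysis of the non-symmetrizable Dynkin diagrams that are cycles.

See [AA] for an exposition, in which Hilbert series serve to follow the PBW degrees under reflection, and [HS] for the general theory. Dimensions are computed type by type in [A, 4.3].

We need none of these four ingredients, because we only count dimensions. From [H] we borrow, up to conventions, the subalgebra $K$, the decomposition of Lemma 3.3 and the derivations $D_k$ of Section 3. They occur in the proof of [H, Proposition 1], and their prototypes are in Lusztig's book [L, Chapters 37–38]. We use them inside $K$ alone, to show that its graded dimension is invariant under a reflection. Parts (1) and (2) then take a paragraph each. Apart from the definition of $\mathfrak B$ and its grading, we quote only two textbook facts about Cartan matrices, stated in 4.1.

Section 2 treats skew-derivations and twisting. The symmetry is established in Section 3, and Theorem 1.1 is deduced in Section 4.

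## §2. Skew-derivations and twisting

The two lemmas of this section are well known and hold for any matrix $\mathbf b$. The first goes back to Nichols [N]; for the second compare [AS, Section 2]. We include their proofs.

A homogeneous element used as an argument of $\chi$ stands for its degree. Thus the product in $\mathfrak B\otimes\mathfrak B$ is $(u\otimes u')(v\otimes v')=\chi(u',v)\,uv\otimes u'v'$. The *height* of $\mu\in\mathbb Z^\theta$ is the sum of its coordinates.

Let $d$ be a linear endomorphism of a $\mathbb Z^\theta$-graded algebra that lowers degrees by $\gamma$. We call $d$ a *left*, respectively *right*, *$\gamma$-derivation* if
$$d(uv)=d(u)v+\chi(u,\gamma)\,u\,d(v),\qquad\text{respectively}\qquad d(uv)=u\,d(v)+\chi(\gamma,v)\,d(u)v .$$
Let $x_k^*$ be the linear form on $\mathfrak B$ giving the coefficient of $x_k$ in the component of degree $\alpha_k$. Put
$$L_k=(x_k^*\otimes\mathrm{id})\Delta,\qquad R_k=(\mathrm{id}\otimes x_k^*)\Delta .$$

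**Lemma 2.1.** (i) *$L_k$ is a left and $R_k$ a right $\alpha_k$-derivation. Moreover $L_kx_j=R_kx_j=\delta_{kj}$ and $L_jR_k=R_kL_j$.*

(ii) *If $u\in\mathfrak B(n)$, $n\geq 1$, is killed by all the $L_k$, or by all the $R_k$, then $u=0$.*

*Proof.* Part (i) holds because $\Delta$ is multiplicative and coassociative and the $x_j$ are primitive.

For (ii), let $\Delta_n:\mathfrak B(n)\to V^{\otimes n}$ be the component of the iterated comultiplication. Since
$$\Delta_nu=\sum_k x_k\otimes\Delta_{n-1}L_ku=\sum_k\Delta_{n-1}R_ku\otimes x_k,$$
it suffices to show that $\Delta_n$ is injective. This is clear for $n=1$. Let $n\ge2$ and $\Delta_nu=0$. For $0<a<n$, the component of $\Delta u$ in $\mathfrak B(a)\otimes\mathfrak B(n-a)$ is killed by $\Delta_a\otimes\Delta_{n-a}$, so it vanishes by induction. Hence $u$ is primitive, and $u=0$. ∎

**Lemma 2.2.** *Let $j\ne k$ and $z\in\Bbbk^\times$. Replacing $b_{jk}$, $b_{kj}$ by $zb_{jk}$, $z^{-1}b_{kj}$ does not change $H$.*

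*Proof.* Fix $\mu$ of height $n$, and consider the words $w=(w_1,\dots,w_n)$ with $\sum_a\alpha_{w_a}=\mu$. The monomials $x_w=x_{w_1}\cdots x_{w_n}$ span $\mathfrak B_\mu$. By Lemma 2.1(ii), the linear forms $L_w=L_{w_n}\cdots L_{w_1}$ separate its points. So $\dim\mathfrak B_\mu$ is the rank of the matrix with entries
$$L_{w'}(x_w)=\sum_\sigma\ \prod_{a<c,\ \sigma(a)>\sigma(c)}b_{w_aw_c}.$$
Here $\sigma$ runs over the permutations with $w'_{\sigma(a)}=w_a$ for all $a$; the $a$-th letter of $w$ is removed at step $\sigma(a)$.

Let $e(w)$ be the number of pairs $a<c$ with $(w_a,w_c)=(j,k)$. In each term, the number of factors $b_{jk}$ minus the number of factors $b_{kj}$ is $e(w)-e(w')$. The replacement therefore multiplies the entry by $z^{e(w)-e(w')}$, which preserves the rank. ∎

## §3. The symmetry of the Hilbert series

From now on $\mathbf b$ is of Cartan type. For $\mu=\sum_j\mu_j\alpha_j$, put
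$$h_i(\mu)=\sum_ja_{ij}\mu_j,\qquad s_i\mu=\mu-h_i(\mu)\alpha_i .$$
We say that a power series $\sum c_\mu t^\mu$ is *$s_i$-invariant* if $c_{s_i\mu}=c_\mu$ for all $\mu\in\mathbb Z^\theta$. Here $c_\mu=0$ when $\mu$ has a negative coordinate.

**Proposition 3.1.** *For each $i$ we have $H=(N_i)_{t_i}H_i$, where $H_i$ is an $s_i$-invariant power series with non-negative integer coefficients.*

Fix $i$, and abbreviate $x=x_i$, $q=b_{ii}$, $N=N_i$, $s=s_i$. In this section $j,l$ denote indices different from $i$, while $k$ is arbitrary. Put $r_j=-a_{ij}$, so that $0\le r_j<N$ and $s\alpha_j=\alpha_j+r_j\alpha_i$.

The replacements in Lemma 2.2 preserve (1.1), and $\Bbbk$ has square roots. We may therefore assume that
$$b_{ji}=1,\qquad b_{ij}=q^{-r_j},\qquad b_{jl}=b_{lj}.$$
Then $\chi(\alpha_j,\alpha_i)=1=\chi(\alpha_i,s\alpha_j)$, and it follows that
$$\chi(s\mu,s\nu)=\chi(\nu,\mu)\qquad\text{for all }\mu,\nu\in\mathbb Z^\theta.\tag{3.1}$$
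Indeed, for $(\mu,\nu)=(\alpha_i,\alpha_i)$, $(\alpha_i,\alpha_j)$, $(\alpha_j,\alpha_i)$, $(\alpha_j,\alpha_l)$, both sides equal $q$, $1$, $q^{-r_j}$, $b_{jl}$ respectively.

For homogeneous $u\in\mathfrak B$, define the normalized commutator
$$D_iu=\frac{ux-\chi(\alpha_i,u)^{-1}xu}{1-q}.\tag{3.2}$$
Expanding $D_i(uv)$ shows that $D_i$ is a right $\gamma$-derivation for $\gamma=-\alpha_i=s\alpha_i$. We also note that, by Lemma 2.1(i),
$$L_k(x^n)=R_k(x^n)=\delta_{ki}\,(n)_q\,x^{n-1}.\tag{3.3}$$

**Lemma 3.2.** *There are elements $y_{j,m}\in\mathfrak B$ of degree $\alpha_j+m\alpha_i$, for $0\le m\le r_j$, such that $y_{j,0}=x_j$ and*
$$R_k\,y_{j,m}=\delta_{kj}\,x^m,\tag{3.4}$$
$$D_i\,y_{j,m}=(r_j-m)_q\,y_{j,m+1},\tag{3.5}$$
$$L_i\,y_{j,m}=(m)_q\,y_{j,m-1},\qquad L_l\,y_{j,m}=\delta_{lj}\delta_{m0}.\tag{3.6}$$
*Terms with coefficient $(0)_q$ are read as $0$.*

*Proof.* Suppose that $y=y_{j,m}$ has been defined and satisfies (3.4), as it does for $m=0$. We have $\chi(\alpha_i,y)=q^{m-r_j}$ and
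$$R_k(yx)=\delta_{ki}\,y+\delta_{kj}\,x^{m+1},\qquad R_k(xy)=\delta_{ki}\,q^{m-r_j}y+\delta_{kj}\,x^{m+1}.$$
Hence $R_kD_iy=\delta_{kj}(r_j-m)_q\,x^{m+1}$. If $m<r_j$, then $(r_j-m)_q\neq0$, so (3.5) defines $y_{j,m+1}$, and this element satisfies (3.4). If $m=r_j$, then $D_iy=0$ by Lemma 2.1(ii).

Formula (3.6) is clear for $m=0$. For $m>0$, it suffices by Lemma 2.1(ii) to check it after applying each $R_k$. Since $R_k$ commutes with $L_i$ and $L_l$, it then follows from (3.3) and (3.4). ∎

Let $K$ be the graded subalgebra of $\mathfrak B$ generated by all the $y_{j,m}$. By (3.4) and (3.5), we have $R_i(K)=0$ and $D_i(K)\subseteq K$. From (3.2) and induction on $n$ we obtain, for homogeneous $v\in K$,
$$x^nv\in\chi(n\alpha_i,v)\,vx^n+\sum_{p<n}Kx^p.\tag{3.7}$$

**Lemma 3.3.** *Every element of $\mathfrak B$ can be written uniquely as $\sum_{n=0}^{N-1}u_nx^n$ with $u_n\in K$.*

*Proof.* By (3.7), $\sum_{n\ge0}Kx^n$ is a subalgebra. It contains $V$, so it equals $\mathfrak B$. By (3.3) and Lemma 2.1(ii), $x^N=0$. This proves existence.

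For $u\in K$ we have $R_i(ux^n)=(n)_q\,ux^{n-1}$. If $\sum_{n\le p}u_nx^n=0$ with $p<N$, applying $R_i^p$ gives $(1)_q\cdots(p)_q\,u_p=0$, so $u_p=0$. This proves uniqueness. ∎

**Lemma 3.4.** *For each $j$, there is a right $s\alpha_j$-derivation $D_j$ of $K$ with*
$$D_j\,y_{l,m}=\delta_{jl}\,\delta_{m,r_j}.\tag{3.8}$$

*Proof.* By (3.7), $\sum_{n\le r_j}Kx^n$ is a $K$-bimodule. By (3.4) it contains the images under $R_j$ of the generators of $K$, so it contains $R_j(K)$.

For $u\in K$, let $D_ju\in K$ be the coefficient of $x^{r_j}$ in $R_ju$, in the sense of Lemma 3.3. Then (3.8) holds. Take the coefficient of $x^{r_j}$ in the identity $R_j(uv)=uR_j(v)+\chi(\alpha_j,v)R_j(u)v$. By (3.7) we get
$$D_j(uv)=uD_j(v)+\chi(\alpha_j+r_j\alpha_i,v)\,D_j(u)v.\qquad∎$$

Compare (3.5) and (3.8) with (3.6). The $D_k$ act on each string $y_{j,0},\dots,y_{j,r_j}$ exactly as the $L_k$ act on the same string read backwards. This is the source of the symmetry.

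*Proof of Proposition 3.1.* By Lemma 3.3, $H=(N)_{t_i}H_i$, where $H_i$ is the Hilbert series of $K$. As $s^2=1$, it is enough to show that $\dim K_\mu\le\dim K_{s\mu}$ for all $\mu$.

Let $T$ be the free algebra on symbols $Y_{j,m}$ of degree $\alpha_j+m\alpha_i$, for $0\le m\le r_j$. Define an algebra homomorphism $\pi$ and an algebra anti-homomorphism $\pi'$ from $T$ to $K$ by
$$\pi(Y_{j,m})=y_{j,m},\qquad \pi'(Y_{j,m})=y_{j,r_j-m}.$$
Both are surjective, with $\pi(T_\mu)=K_\mu$ and $\pi'(T_\mu)=K_{s\mu}$.

Let $\partial_k$ be the left $\alpha_k$-derivation of $T$ given on generators by the formulas (3.6), with $Y$ in place of $y$. We claim that
$$\pi\partial_k=L_k\pi,\qquad \pi'\partial_k=D_k\pi'.\tag{3.9}$$
Both identities hold on generators, the second by (3.5) and (3.8). The first extends to products because $\partial_k$ and $L_k$ obey the same rule. If the second holds on homogeneous $u$ and $v$, then by (3.1)
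$$\begin{aligned}D_k\pi'(uv)&=\pi'(v)\,D_k\pi'(u)+\chi(s\alpha_k,s\deg u)\,D_k\pi'(v)\,\pi'(u)\\&=\pi'\big(\partial_k(u)v+\chi(u,\alpha_k)\,u\,\partial_k(v)\big)=\pi'\partial_k(uv).\end{aligned}$$
This proves (3.9).

Now let $u\in T_\mu$ with $\pi'(u)=0$. We show that $\pi(u)=0$, by induction on the height of $\mu$. The case $\mu=0$ is trivial. Otherwise, (3.9) gives $\pi'(\partial_ku)=0$ for all $k$. By induction, $L_k\pi(u)=\pi(\partial_ku)=0$ for all $k$, and so $\pi(u)=0$ by Lemma 2.1(ii).

Thus $K_\mu$ is a quotient of $K_{s\mu}$, as required. ∎

*Remark.* The proof shows that reversing the strings defines an anti-automorphism of $K$. For quantized enveloping algebras this is, up to normalization, Lusztig's symmetry $T_i$ followed by the reversal of words; compare [L, Chapters 37–38].

## §4. Proof of Theorem 1.1

### 4.1 Cartan matrices

Inequalities between real vectors are understood coordinatewise; note that the coordinates of $A\mu$ are the $h_i(\mu)$. We use the following facts. They are usually stated for indecomposable matrices, and they extend block by block.

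**(a)** (Vinberg; [K, Theorem 4.3 and Corollary 4.3].) A generalized Cartan matrix $A$ is of finite type if and only if there is $\lambda>0$ with $A\lambda>0$. In that case, $A\nu\ge0$ implies $\nu\ge0$.

**(b)** ([K, §§3.7, 4.9, 5.6].) If $A$ is of finite type, then $\Phi^+$ is finite, and every root is conjugate to a simple root under $W=\langle s_1,\dots,s_\theta\rangle$. Each $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.

### 4.2 Proof of part (1)

The argument is modelled on the familiar derivation of denominator identities from Weyl group symmetry. By (1.1), $\chi(\mu,\alpha_i)\chi(\alpha_i,\mu)=b_{ii}^{h_i(\mu)}$. Hence
$$\chi(s_i\mu,s_i\mu)=\chi(\mu,\mu)\,b_{ii}^{-h_i(\mu)^2}\,b_{ii}^{h_i(\mu)^2}=\chi(\mu,\mu).\tag{4.1}$$
Put $P=\prod_{\beta\in\Phi^+}(N_\beta)_{t^\beta}$. By (b) and (4.1), $P=(N_i)_{t_i}P_i$ with $P_i$ an $s_i$-invariant polynomial. Therefore
$$H-P=(N_i)_{t_i}\,(H_i-P_i)\qquad\text{for every }i.$$

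Suppose that $H\ne P$, and choose an exponent $\mu$ of least height occurring in $H-P$. Since $(N_i)_{t_i}$ has constant term $1$, $\mu$ is also an exponent of least height in $H_i-P_i$. This series is $s_i$-invariant, so $s_i\mu$ occurs in it as well. Comparing heights gives $h_i(\mu)\le0$. This holds for every $i$, so $\mu\le0$ by (a), and hence $\mu=0$. But $H$ and $P$ both have constant term $1$, a contradiction. ∎

### 4.3 Proof of part (2)

Assume that $\mathfrak B$ is finite dimensional, and let
$$\lambda=\frac1{\dim\mathfrak B}\sum_\mu(\dim\mathfrak B_\mu)\,\mu$$
be its mean degree. Then $\lambda>0$, because every $\mathfrak B_{\alpha_j}$ is non-zero.

Fix $i$ and write $H_i=\sum c_\mu t^\mu$. This is a polynomial, since $0\le c_\mu\le\dim\mathfrak B_\mu$. As $H_i$ is $s_i$-invariant and $h_i(s_i\mu)=-h_i(\mu)$, we have $\sum_\mu c_\mu h_i(\mu)=0$. Since $\dim\mathfrak B=N_i\sum_\mu c_\mu$, Proposition 3.1 gives
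$$h_i(\lambda)=\frac1{\dim\mathfrak B}\sum_\mu\sum_{n=0}^{N_i-1}c_\mu\big(h_i(\mu)+2n\big)=N_i-1>0 .$$
Thus $A\lambda>0$, and $A$ is of finite type by (a). ∎

### 4.4 Proof of part (3)

By (4.1), $N_\beta=N_j$ whenever $\beta\in W\alpha_j$. Let $I$ be a connected component; it has $\dim\mathfrak n_I$ positive roots. For adjacent $i,j\in I$, (1.1) gives $b_{ii}^{a_{ij}}=b_{jj}^{a_{ji}}$.

If $I$ is not of type $G_2$, these exponents are $-1$ or $-2$. As the orders are odd, $N_i=N_j$. So $N_\beta=N_I$ for all roots of $I$, and $I$ contributes $N_I^{\dim\mathfrak n_I}$ to the product in (1).

If $I=\{i,j\}$ is of type $G_2$, with $a_{ij}=-3$ and $a_{ji}=-1$, then $b_{jj}=b_{ii}^3$. So $N_i=N_I$ and $N_j=N_I/\gcd(3,N_I)$. Three positive roots are conjugate to $\alpha_i$ and three to $\alpha_j$. The contribution is therefore $N_I^6$ if $3\nmid N_I$, and $N_I^6/27$ if $3\mid N_I$. ∎
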